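\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\begin{document}
\title{On the Beltrami Theorem for Square Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen and Yang proved that, in dimension $n\ge 3$, scalar flag curvature and local projective flatness are equivalent for a square metric $F=(\alpha+\beta)^2/\alpha$. We give a short proof which can be checked by hand and uses neither the Weyl tensor nor the Douglas tensor. Along a great circle of directions, two diagonal entries of the Riemann curvature are meromorphic functions of the angle. Comparing their leading poles shows that $F$ has the same geodesics as a Riemannian metric, and the classical Beltrami Theorem then applies.
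\end{abstract}

\section{Introduction}

The regular case of Hilbert's Fourth Problem asks for the Finsler metrics whose geodesics are straight lines in suitable local coordinates. Such metrics are called locally projectively flat. By the Beltrami Theorem, the Riemannian ones are exactly those of constant sectional curvature. In Finsler geometry, local projective flatness forces the flag curvature to be scalar, and one may ask for which metrics this condition is also sufficient.

It is not sufficient for Randers metrics $F=\alpha+\beta$, where $\alpha$ is a Riemannian metric and $\beta$ is a $1$-form with $b:=\|\beta\|_\alpha<1$. Counterexamples already occur in the Bao--Robles--Shen classification for constant flag curvature (\cite{BRS}). A local normal form for all Randers metrics of scalar flag curvature in dimension $n\ge3$ was recently given by Feng (\cite{Fe}).

The same data $\alpha,\beta$ define a {\it square metric}
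\[ F=\frac{(\alpha+\beta)^2}{\alpha}. \]
Berwald's projectively flat metric of zero flag curvature on the unit ball has this form (\cite{Ber}). Shen--Yildirim described the locally projectively flat square metrics of constant flag curvature (\cite{SYi}), and Zhou showed that there are no other square metrics of constant flag curvature (\cite{Z}). The case of scalar flag curvature was settled by Shen--Yang (\cite[Theorem 1.1]{SYa}). Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Shen--Yang]\label{main}
On a manifold $M$ of dimension $n\ge3$, a square metric $F=(\alpha+\beta)^2/\alpha$ has scalar flag curvature if and only if it is locally projectively flat.
\end{thm}

The proof in \cite{SYa} starts from the complete expression for the Weyl tensor of $F$, which is not displayed there. In the sequel \cite{Ya}, which treats a larger family by the same method, expressions of this kind are left to Maple. Three successive divisibility arguments then determine $\nabla\beta$. Projective flatness is deduced from the description of Douglas $(\alpha,\beta)$-metrics (\cite{LSS}) and the criterion in terms of the Weyl and Douglas tensors (\cite{Dou}).

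We replace this computation by a formula of a few lines for the leading pole of the curvature of a spray with a simple pole (Lemma \ref{pole} below). Of the curvature hypothesis we first use just one scalar equation, (\ref{key}) below. Evaluating it at the complex zeros of the two denominators of the spray determines $\nabla\beta$. It follows that $F$ has the same geodesics as the Riemannian metric $(1-b^2)\alpha$, which gives Theorem \ref{th1} below and hence Theorem \ref{main}. The only results quoted are the textbook formulas (\ref{proj}) and (\ref{spray}) and classical facts of Riemannian geometry. Section \ref{sec4}, which is not needed for Theorem \ref{main}, recovers the curvature formulas of \cite{SYa}.

The idea of exploiting the two factors $1+2b^2-3s^2$ and $1-s$, where $s=\beta/\alpha$, is due to Shen--Yang. So are the conclusions of Lemmas \ref{lem1} and \ref{lem2}, for which we give new proofs. The deformation $(1-b^2)\alpha$ is due to Yu (\cite{Yu}), and frames adapted to $\beta$ are a standard tool (cf.\ \cite{Sh2}).

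\section{Preliminaries}

We assume that $M$ is connected. A spray is given locally by functions $G^i(x,y)$, $y\ne0$, positively homogeneous of degree two in $y$, and its geodesics solve $\ddot x^i+2G^i(x,\dot x)=0$. Let a subscript $\cdot k$ denote $\pa/\pa y^k$. The Riemann curvature of the spray is the endomorphism of $T_xM$ with components
\begin{equation}\label{riem}
R^i_{\ k}=2G^i_{x^k}-y^j(G^i_{\cdot k})_{x^j}+2G^jG^i_{\cdot j\cdot k}-G^i_{\cdot j}G^j_{\cdot k}.
\end{equation}
The spray is {\it of scalar curvature} if
\begin{equation}\label{scal}
R^i_{\ k}=\rho\,\delta^i_k+\xi_ky^i
\end{equation}
for some functions $\rho,\xi_k$ of $(x,y)$. For the spray of a Finsler metric $F$, this says that $F$ is of scalar flag curvature ${\bf K}=\rho/F^2$. Under a projective change $\widetilde G^i=G^i+Py^i$ one has (\cite{CS} \cite{Sh1})
\begin{equation}\label{proj}
\widetilde R^i_{\ k}=R^i_{\ k}+\big(P^2-y^jP_{x^j}+2G^jP_{\cdot j}\big)\delta^i_k+\zeta_ky^i
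\end{equation}
for some functions $\zeta_k$. Thus (\ref{scal}) is preserved by projective changes. A metric is locally projectively flat if $G^i=Py^i$ in suitable coordinates near each point. Such a spray is a projective change of the spray $G^i=0$, so (\ref{proj}) proves the ``if'' part of Theorem \ref{main}.

For $\alpha=\sqrt{a_{ij}y^iy^j}$ and $\beta=b_iy^i$, let $b_{i|j}$ be the covariant derivative of $\beta$ with respect to $\alpha$. We raise indices by $a^{ij}$, let an index $0$ mean contraction with $y$, and put
\[ r_{ij}:=\tfrac12(b_{i|j}+b_{j|i}),\quad s_{ij}:=\tfrac12(b_{i|j}-b_{j|i}),\quad s_j:=b^is_{ij},\quad s:=\beta/\alpha. \]
We write $\la\,,\ra$ for the inner product of $\alpha$, $B$ for the vector field $(b^i)$, and $S$ for the skew-symmetric endomorphism $(s^i_{\ j})$. The standard formula for the spray of a metric $\alpha\phi(s)$ (\cite{CS}) becomes, for $\phi(s)=(1+s)^2$,
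\begin{equation}\label{spray}
G^i=\widehat G^i+\frac{(1-2s)N}{\alpha D}\,y^i,\qquad
\widehat G^i:=G^i_\alpha+\frac{2\alpha}{1-s}\,s^i_{\ 0}+\frac{N}{D}\,b^i,
\end{equation}
where $G^i_\alpha$ is the spray of $\alpha$ and
\[ D:=1+2b^2-3s^2,\qquad N:=r_{00}-\frac{4\alpha s_0}{1-s}. \]
Both $1-s$ and $D$ are positive for real $y\neq0$, since $|s|\le b<1$.

The next lemma contains the only curvature computation needed for Theorem \ref{main}. In it, $O(f^p)$ stands for $f^p$ times a polynomial in $y^i,U^i,V^i,f$ and their partial derivatives in $x$ and $y$.

\begin{lem}\label{pole}
Let $G^i=U^i+V^i/f$ be any spray, where $U^i,V^i$ and $f\ne0$ are smooth functions of $(x,y)$, and put $m:=V^jf_{\cdot j}$. Then
\begin{equation}\label{p4}
f^4R^i_{\ k}=3mV^if_{\cdot k}+O(f).
\end{equation}
If $m$ vanishes identically, then, with $c:=4U^jf_{\cdot j}-2y^jf_{x^j}$,
\begin{equation}\label{p3}
f^3R^i_{\ k}=3V^if_{\cdot j}V^j_{\cdot k}+\big(cV^i-V^i_{\cdot j}V^j\big)f_{\cdot k}+O(f).
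\end{equation}
\end{lem}

{\it Proof :} We have $G^i_{x^k}=O(f^{-2})$ and
\begin{align*}
G^i_{\cdot k}&=-f^{-2}V^if_{\cdot k}+f^{-1}V^i_{\cdot k}+U^i_{\cdot k},\\
(G^i_{\cdot k})_{x^j}&=2f^{-3}V^if_{\cdot k}f_{x^j}+O(f^{-2}),\\
G^i_{\cdot j\cdot k}&=2f^{-3}V^if_{\cdot j}f_{\cdot k}-f^{-2}\big(V^i_{\cdot j}f_{\cdot k}+V^i_{\cdot k}f_{\cdot j}+V^if_{\cdot j\cdot k}\big)+O(f^{-1}).
\end{align*}
Substituting into (\ref{riem}) gives
\begin{align*}
f^4R^i_{\ k}=3mV^if_{\cdot k}+f\Big\{&V^i\big(f_{\cdot j}V^j_{\cdot k}-2V^jf_{\cdot j\cdot k}\big)\\
&+\big(cV^i-V^i_{\cdot j}V^j\big)f_{\cdot k}-2mV^i_{\cdot k}\Big\}+O(f^2).
\end{align*}
This proves (\ref{p4}). If $m\equiv0$, then $m_{\cdot k}=0$ gives $V^jf_{\cdot j\cdot k}=-f_{\cdot j}V^j_{\cdot k}$, and (\ref{p3}) follows. \qed

\section{Scalar Flag Curvature}

The ``only if'' part of Theorem \ref{main} is contained in the following characterization.

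\begin{thm}\label{th1}
A square metric $F=(\alpha+\beta)^2/\alpha$ in dimension $n\ge3$ has scalar flag curvature if and only if the Riemannian metric $h:=(1-b^2)\alpha$ has constant sectional curvature and
\begin{equation}\label{db}
b_{i|j}=\tau\big\{(1+2b^2)a_{ij}-3b_ib_j\big\}
\end{equation}
for a smooth function $\tau=\tau(x)$. When these conditions hold, $F$ is locally projectively flat.
\end{thm}

\noindent{\it Proof :} Suppose that $F$ has scalar flag curvature. From now on $R$ denotes the Riemann curvature of the spray $\widehat G$ in (\ref{spray}). By (\ref{proj}), it has the form (\ref{scal}).

Fix a point $x$ of the open set $M_0:=\{b\ne0\}$. Put $e_1:=B/b$ and choose any $e_2,e_3\in T_xM$ such that $e_1,e_2,e_3$ are orthonormal. This is possible because $n\ge3$. Consider the great circle and its tangent vector
\[ y=\cos\theta\,e_1+\sin\theta\,e_2,\qquad z=-\sin\theta\,e_1+\cos\theta\,e_2. \]
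Since $z$ and $e_3$ are unit vectors orthogonal to $y$, (\ref{scal}) implies that at $(x,y)$
\begin{equation}\label{key}
\la Rz,z\ra=\la Re_3,e_3\ra.
\end{equation}
Write $\pa_v:=v^k\pa/\pa y^k$. Along the circle we have
\begin{equation}\label{circ}
\alpha=1,\qquad s=b\cos\theta,\qquad \pa_vs=\la B-sy,v\ra=-b\sin\theta\,\la z,v\ra.
\end{equation}

We now let $\theta$ be complex, extending $\la\,,\ra$ bilinearly. This is justified as follows. The functions $\widehat G^i$, and the functions $U^i,V^i,f$ used below, are polynomials in $y^i$, $\alpha^{\pm1}$, $(1-s)^{-1}$ and $D^{-1}$ with coefficients smooth in $x$. The same holds for their partial derivatives, and differentiation introduces no new denominator other than $\alpha$. We differentiate first and then restrict to the circle, where $\alpha=1$. Each result is a trigonometric polynomial divided by powers of $1-s$ and $D$, so it is meromorphic in $\theta\in\mathbb C$. By the identity theorem, (\ref{key}), (\ref{circ}) and the formulas of Lemma \ref{pole} remain valid for complex $\theta$.

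\begin{lem}\label{lem1}
On $M_0$ we have $s_j=0$, and $r_{ij}$ is a multiple of $(1+2b^2)a_{ij}-3b_ib_j$.
\end{lem}

{\it Proof :} Write $\widehat G=U+V/f$ with $f=D$ and $V=NB$. Choose $\theta\in\mathbb C$ with $D=0$, that is,
\begin{equation}\label{root}
s=b\cos\theta=\pm\sqrt{\frac{1+2b^2}{3}},\qquad b^2\sin^2\theta=-\frac{1-b^2}{3}.
\end{equation}
The only denominators in $U,V,f$ are $\alpha$ and $1-s$, and here $s\ne1$. So the term $O(f)$ in (\ref{p4}) vanishes at $\theta$, and the value of $f^4R$ there is the map
\[ v\longmapsto 3N^2(\pa_BD)(\pa_vD)\,B. \]
By (\ref{circ}), $\pa_vD=6sb\sin\theta\,\la z,v\ra$, and also $\la B,z\ra=-b\sin\theta$. Hence (\ref{key}), multiplied by $f^4$, gives
\[ 108\,s^2b^4\sin^4\theta\;N^2=0. \]
Thus $N=0$. In the frame $e_i$, this equation reads
\[ r_{11}\cos^2\theta+r_{22}\sin^2\theta+2\sin\theta\Big(r_{12}\cos\theta-\frac{2b\,s_{12}}{1-s}\Big)=0. \]
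By (\ref{root}), $\cos\theta$ is real, while $\sin\theta$ is purely imaginary and nonzero. Taking real and imaginary parts, we get
\[ (1+2b^2)r_{11}=(1-b^2)r_{22},\qquad s(1-s)r_{12}=2b^2s_{12}. \]
The second equation holds for both signs of $s$ in (\ref{root}), so $r_{12}=s_{12}=0$. Since $e_2$ is an arbitrary unit vector orthogonal to $e_1$, the lemma follows. \qed

\begin{lem}\label{lem2}
On $M_0$ we have $s_{ij}=0$.
\end{lem}

{\it Proof :} By Lemma \ref{lem1}, $Se_1=0$. For any unit vector $e_2\perp e_1$, the vector $Se_2$ is therefore orthogonal to $e_1$ and $e_2$, and we may choose $e_3$ so that $Se_2=\sigma e_3$ with $\sigma\in\mathbb R$. It suffices to show that $\sigma=0$. Along the circle,
\begin{equation}\label{Sy}
Sy=\sigma\sin\theta\,e_3,\qquad Sz=\sigma\cos\theta\,e_3.
\end{equation}
Since $s_0=0$ on $M_0$, we can write $\widehat G=U+V/f$ over $M_0$ with
\[ U=G_\alpha+\frac{r_{00}}{D}B,\qquad V=Sy,\qquad f=\frac{1-s}{2\alpha}. \]
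Here $f$ is a function of $\alpha$ and $\beta$, and for all $y\ne0$ we have $\pa_V\alpha=\la y,Sy\ra/\alpha=0$ and $\pa_V\beta=s_0=0$. So $m\equiv0$ and (\ref{p3}) applies.

Choose $\theta\in\mathbb C$ with $s=b\cos\theta=1$. The only denominators in $U,V,f$ are now $\alpha$ and $D$, and here $D=2(b^2-1)\ne0$. So the value of $f^3R$ at $\theta$ is the map
\[ L:\ v\longmapsto 3(\pa_{Sv}f)\,Sy+(\pa_vf)\big(c\,Sy-S^2y\big), \]
where $c$ is finite and $\pa_vf=\frac12b\sin\theta\,\la z,v\ra$ by (\ref{circ}). Using (\ref{Sy}), the skew-symmetry of $S$ and $b\cos\theta=1$, we find
\begin{align*}
\la Lz,z\ra&=\tfrac12b\sin\theta\,\la Sy,Sz\ra=\tfrac12\sigma^2\sin^2\theta,\\
\la Le_3,e_3\ra&=-\tfrac32b\sin\theta\,\la Sz,e_3\ra\la Sy,e_3\ra=-\tfrac32\sigma^2\sin^2\theta.
\end{align*}
These two numbers are equal by (\ref{key}). As $\sin^2\theta=1-b^{-2}\ne0$, we obtain $\sigma=0$. \qed

\bigskip

The two lemmas give (\ref{db}) on $M_0$, and taking the trace shows that
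\[ \tau=\frac{a^{ij}b_{i|j}}{n+(2n-3)b^2}. \]
This formula defines a smooth function on all of $M$. With this $\tau$, both sides of (\ref{db}) vanish on the interior of $M\setminus M_0$. So (\ref{db}) holds on a dense set, and by continuity on $M$.

Now let $F$ be any square metric satisfying (\ref{db}). Contracting (\ref{db}) with $2b^i$ gives $d(b^2)=2\tau(1-b^2)\beta$. Thus $h=e^{\varphi}\alpha$, where
\begin{equation}\label{dphi}
\varphi:=\log(1-b^2),\qquad d\varphi=-2\tau\beta.
\end{equation}
The conformal change of the Levi-Civita connection gives
\begin{equation}\label{Gh}
G^i_h=G^i_\alpha+d\varphi(y)\,y^i-\tfrac12\alpha^2a^{ij}\varphi_{x^j}=G^i_\alpha-2\tau\beta y^i+\tau\alpha^2b^i.
\end{equation}
On the other hand, $s_{ij}=0$ and $N=\tau\alpha^2D$, so (\ref{spray}) becomes
\begin{equation}\label{GF}
G^i=G^i_\alpha+\tau\alpha^2b^i+\tau(\alpha-2\beta)y^i=G^i_h+\tau\alpha\,y^i.
\end{equation}
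By (\ref{proj}), $F$ has scalar flag curvature if and only if $h$ does. For the Riemannian metric $h$, this means that any two tangent planes with a common line have the same sectional curvature, so that the sectional curvature depends only on the point. Since $n\ge3$, Schur's lemma makes this equivalent to $h$ having constant curvature. This proves the stated equivalence.

Finally, if $h$ has constant curvature, then it is locally projectively flat by the Beltrami Theorem, and so is $F$ by (\ref{GF}). This completes the proofs of Theorems \ref{th1} and \ref{main}. \qed

\section{The deformation and the flag curvature}\label{sec4}

Following Yu (\cite{Yu}), we deform $\beta$ as well, putting $\omega:=\sqrt{1-b^2}\,\beta=w_iy^i$. The formulas below are found, in equivalent forms, in \cite[Sections 3 and 4]{SYa}. Here they follow quickly from (\ref{GF}).

\begin{thm}\label{th2}
Let $F$ be a square metric of scalar flag curvature in dimension $n\ge3$, and let $\mu$ be the constant curvature of $h$. Then $\omega$ is closed, and conformal with respect to $h$. Moreover,
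\begin{equation}\label{K}
d\tau=-\big\{3\tau^2+\mu(1-b^2)^2\big\}\beta,\qquad
{\bf K}=\frac{\tau^2+\mu(1-b^2)^2}{(1+s)^3}.
\end{equation}
\end{thm}

{\it Proof :} By (\ref{db}), (\ref{dphi}) and (\ref{Gh}), the covariant derivative of $\omega$ with respect to $h=\sqrt{h_{ij}y^iy^j}$ is
\[ \nabla^h_jw_i=\sqrt{1-b^2}\,\big\{b_{i|j}-\tau b_ib_j+2\tau(2b_ib_j-b^2a_{ij})\big\}=\kappa h_{ij}, \]
where $\kappa:=\tau(1-b^2)^{-3/2}$. So $\omega$ is closed and conformal. The Ricci identity for the vector field $h$-dual to $\omega$ reads
\[ d\kappa(u)\,v-d\kappa(v)\,u=\mu\big\{\omega(v)\,u-\omega(u)\,v\big\}. \]
Hence $d\kappa=-\mu\omega$, which by (\ref{dphi}) is the first formula in (\ref{K}).

The projective factor in (\ref{GF}) is $P=\psi h$ with $\psi:=\tau/(1-b^2)$, and $h$ is constant along its own geodesics. Since $(1-b^2)d\psi=d\tau+2\tau^2\beta$, formula (\ref{proj}) gives
\[ {\bf K}F^2=\mu h^2+\psi^2h^2-d\psi(y)\,h=\big\{\tau^2+\mu(1-b^2)^2\big\}\alpha(\alpha+\beta). \]
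This is the second formula in (\ref{K}). \qed

\bigskip

The curvature of $\alpha$ can also be read off. Put
\[ \lambda:=\mu(1-b^2)^2-4(1+b^2)\tau^2,\qquad \eta:=\mu(1-b^2)^2+4\tau^2. \]
By (\ref{db}), (\ref{dphi}) and (\ref{K}), the tensor $T:=\nabla^\alpha d\varphi-d\varphi\otimes d\varphi$ has components $2\eta b_ib_j-2\tau^2(1+2b^2)a_{ij}$. For $\alpha$-orthonormal vectors $u,v$, the conformal change formula shows that the sectional curvature of $\alpha$ on their span is
\[ e^{2\varphi}\mu+T(u,u)+T(v,v)+\|d\varphi\|^2_\alpha=\lambda+2\eta\big\{\beta(u)^2+\beta(v)^2\big\}. \]
This is the remaining equation of \cite[Theorem 3.1]{SYa}.

\end{document}
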